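\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of the derivative and small gaps]{Zeros of the derivative of the
Riemann zeta function and small gaps: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, Farmer and Ki proved that a large supply of
zeros of $\zeta'$ near the critical line forces many small gaps between zeros
of $\zeta$. We give a short proof in which two identities for rational
functions replace all the moment estimates. Under the same hypothesis it yields
a positive proportion of small gaps, which improves their conclusion by a
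factor of $\log\log T$.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of $\zeta'$ carry information about both the horizontal and the
vertical distribution of the zeros of $\zeta$. Horizontally, the Riemann
hypothesis (RH) holds if and only if $\zeta'$ has no nonreal zeros to the left
of the critical line~\cite{Sp,LM}. Vertically, zeros of $\zeta'$ just to the
right of that line are associated with small gaps between zeros of $\zeta$.
Such gaps, if plentiful, give lower bounds for class numbers of imaginary
quadratic fields~\cite{CI}.

RH is assumed throughout. Let $\frac12+i\gamma_j$ and $\beta_j'+i\gamma_j'$ be
the zeros of $\zeta$ and of $\zeta'$ in the upper half-plane, ordered by height
and repeated according to multiplicity. Put
\[
\lambda_j=(\gamma_{j+1}-\gamma_j)\log\gamma_j,
\qquad
\lambda_j'=(\beta_j'-\tfrac12)\log\gamma_j',
\]
and count their small values by
\begin{align*}
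G(T,\epsilon)&=\#\{j:\ \gamma_j\le T,\ \lambda_j\le\epsilon\},\\
D(T,\nu)&=\#\{j:\ \gamma_j'<T,\ \lambda_j'\le\nu\}.
\end{align*}

Soundararajan~\cite{S} conjectured that $\liminf\lambda_j=0$ is equivalent to
$\liminf\lambda_j'=0$, and Zhang~\cite{Z} deduced the second statement from
the first. A partial converse is due to Garaev and
Y{\i}ld{\i}r{\i}m~\cite{GY}. Ki~\cite{K} identified the obstacle to a full
converse: a zero of $\zeta'$ also approaches the line when the sum of
$1/(\gamma_j-\gamma_k)$ over the neighbors of $\gamma_j$ is large, and this
does not require a small gap. Farmer and Ki overcame the obstacle on average.

\begin{theorem}[Farmer and Ki {\cite[Theorem 1.3]{FK}}]\label{thm:FK}
Assume RH. Let $C(\nu)$ be a positive function with $C(\nu)\to\infty$ and
$\sqrt\nu\,C(\nu)\to0$ as $\nu\to0^+$. If, for each $\nu>0$,
\begin{equation}\label{eqn:hyp}
D(T,\nu)\ge e^{-C(\nu)}\,T\log T\qquad\text{for all large }T,
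\end{equation}
then for each $\epsilon>0$,
\[
\liminf_{T\to\infty}\frac{G(T,\epsilon)}{T\log T/\log\log T}>0 .
\]
\end{theorem}

Their proof uses high moments of $S(t+h)-S(t)$ to approximate $\zeta'/\zeta$,
near almost every zero, by a very short sum over zeros. It then passes to a
Dirichlet polynomial by Selberg's explicit formula and estimates the high
moments of that polynomial. Radziwi{\l}{\l}~\cite{R} later obtained a positive
proportion of small gaps, under the stronger hypothesis in which
$e^{-C(\nu)}$ is a fixed power of $\nu$. His argument also rests on explicit
formulas and high moments of Dirichlet polynomials. For the passage from small
gaps to zeros of $\zeta'$, see~\cite{R} and Ge~\cite{G}.

The proof given here needs no explicit formula, no Dirichlet polynomial and no
mean value theorem. We describe the idea with an example before stating the
result.

\subsection{An example with equally spaced points}

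Take $x_j=j$ for $1\le j\le N$, and let $M_j=\sum_{k\ne j}1/(x_j-x_k)$. If
$N\to\infty$ and $j/N\to\alpha\in(0,1)$, then
$M_j\to\log(\alpha/(1-\alpha))$. So $M_j$ is unbounded although there are no
small gaps, but the proportion of $j$ with $|M_j|>V$ tends to $2/(1+e^V)$.

An exponential bound of this kind holds for \emph{every} well-spaced set. The
reason is the classical identity
\begin{equation}\label{eqn:identity}
\sum_{j=1}^N\ \prod_{k\ne j}\Bigl(1+\frac{a}{x_j-x_k}\Bigr)=N,
\end{equation}
valid for distinct $x_1,\dots,x_N$ and any $a$. When the points are at least
$1$ apart and $a=\pm\frac12$, the $j$th product is at least $e^{aM_j-1}$. We
apply this observation directly to the zeros of $\zeta$.

\begin{theorem}\label{thm:main}
Assume RH. There is an absolute constant $\nu_0>0$ such that, for any fixed
$\epsilon>0$ and $0<\nu\le\nu_0$, and all large $T$,
\begin{equation}\label{eqn:main}
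D(T/2,\nu)\le 36\,G(T,\epsilon)+6\,e^{-\epsilon/(12\sqrt\nu)}\,T\log T .
\end{equation}
In particular, the hypotheses of Theorem~\ref{thm:FK} imply
\begin{equation}\label{eqn:positive}
\liminf_{T\to\infty}\frac{G(T,\epsilon)}{T\log T}>0
\qquad\text{for every }\epsilon>0 .
\end{equation}
\end{theorem}

This contains Theorem~\ref{thm:FK} and removes the factor $\log\log T$. If
$\epsilon=\nu^{1/2-\eta}$ with $\eta>0$ fixed, the exponential in
\eqref{eqn:main} decays faster than every power of $\nu$, so we also get a
result of the same shape as \cite[Theorem~1]{R}. The argument applies equally
to polynomials with all zeros on the unit circle. Remark~\ref{rem:circle}
compares it with the discussion of such polynomials in~\cite{FK}.

Several ingredients come from earlier work. The plan of showing that $M_j$ is
large near a zero of $\zeta'$, and then that it is seldom large, is that
of~\cite{FK}, and Lemma~\ref{lem:large} is a version of arguments
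in~\cite{K,GY,FK}. Lemma~\ref{lem:one} is a weak form of
\cite[Proposition~1.6]{S}, which serves the same purpose in~\cite{R}. To handle
closely spaced zeros we use an identity of Boole~\cite{Bo}, applied to the
Hilbert transform by Loomis~\cite{Lo}. The bound that we draw from
\eqref{eqn:identity} is a discrete relative of the Stein--Weiss
formula~\cite{SW} for the Hilbert transform of a set; see~\cite{CLM} for the
connection between that formula and Boole's. We prove all of these ingredients
in the form needed, and quote only the classical facts listed at the start of
Section~\ref{sec:close}.

\section{Proof of Theorem~\ref{thm:main}}

We attach to each zero of $\zeta'$ near the critical line the nearest zero of
$\zeta$. We show that no zero of $\zeta$ is used more than twice, and that
every zero used is an exception in the following statement about real numbers.

\begin{proposition}\label{prop:points}
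Let $x_1,\dots,x_N$ be real, not necessarily distinct, and let $h,V>0$. Call
$j$ \emph{isolated} if $|x_j-x_k|\ge h$ for all $k\ne j$, and let $b$ be the
number of indices which are not isolated. For isolated $j$ put
\[
M_j=\sum_{k\ne j}\frac1{x_j-x_k},
\qquad
Q_j=\sum_{k\ne j}\frac1{(x_j-x_k)^2}.
\]
Call $j$ \emph{regular} if it is isolated, $|M_j|\le V$ and $Q_j\le V^2$. Then
all but at most $4b+9Ne^{-hV/2}$ indices are regular.
\end{proposition}

We prove this in Section~\ref{sec:points}.

\subsection{Restricting to close zeros}\label{sec:close}

We use three classical facts.

\begin{enumerate}
\item[(a)] The number of $\gamma_j\le T$ is
$\frac T{2\pi}\log\frac T{2\pi e}+O(\log T)$ \cite[Theorem~9.4]{Ti}. Hence
$\gamma_{j+1}-\gamma_j\ll1$ and
$\sum_{\gamma_j>T}\gamma_j^{-2}\ll(\log T)/T$.

\item[(b)] The number of $\gamma_j'\le T$ is $O(T\log T)$ \cite{Be}, and on RH
every $\beta_j'$ is at least $\frac12$ \cite{Sp,LM}.

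\item[(c)] By the Hadamard product \cite[\S2.12]{Ti},
\begin{equation}\label{eqn:hadamard}
\frac{\zeta'}{\zeta}(s)=\sum_\rho\frac1{s-\rho}-g(s),
\end{equation}
where the nontrivial zeros $\rho=\frac12+i\gamma$ are summed in conjugate
pairs and $g$ is the logarithmic derivative of
$s(s-1)\pi^{-s/2}\Gamma(s/2)$. For $s=\sigma+it$ with $0\le\sigma\le1$ and
$t\ge2$, Stirling's formula gives $g(s)=\frac12\log t+O(1)$ and
$g'(s)\ll1/t$.
\end{enumerate}

Fix $\epsilon>0$ and $0<\nu\le\nu_0$, where $\nu_0\le\frac14$ is chosen below.
Let $T$ be large, and set
\[
L=\log T,\qquad h=\frac{\epsilon}{L},\qquad V=\frac{L}{6\sqrt\nu}.
\]
In Proposition~\ref{prop:points} we take $x_1,\dots,x_N$ to be the ordinates
$\gamma\in[-T,T]$, with multiplicity. A positive ordinate which is not
isolated is one of a pair $\gamma_j,\gamma_{j+1}$ counted by $G(T,\epsilon)$.
By symmetry and~(a),
\begin{equation}\label{eqn:bN}
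b\le4\,G(T,\epsilon),\qquad N\le TL/\pi .
\end{equation}

By (b), only $O(T)$ zeros of $\zeta'$ have $0<\gamma'<T/L$. Consider then a
zero $\rho'=\beta'+i\gamma'$ with $T/L\le\gamma'<T/2$, so that
$\log\gamma'\sim L$, and with $0\le(\beta'-\frac12)\log\gamma'\le\nu$. If
$\zeta(\rho')\ne0$, then \eqref{eqn:hadamard} and its real part give
\begin{equation}\label{eqn:critical}
\sum_\rho\frac1{\rho'-\rho}=g(\rho'),
\qquad
\sum_\rho\frac{\beta'-\frac12}{|\rho'-\rho|^2}=\frac12\log\gamma'+O(1).
\end{equation}
So $\beta'=\frac12$ can occur only at a multiple zero of $\zeta$, and there
are at most $b$ such $\rho'$, counted with multiplicity. We call the remaining
$\rho'$, those with $\beta'>\frac12$, \emph{close}. They satisfy
\eqref{eqn:critical}, and
\begin{equation}\label{eqn:reduction}
D(T/2,\nu)\le\#\{\text{close zeros}\}+b+O(T).
\end{equation}

\begin{lemma}\label{lem:one}
No close zero has the same ordinate as a zero of $\zeta$. Between two
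consecutive ordinates of zeros of $\zeta$ there is at most one close zero,
counted with multiplicity.
\end{lemma}

We prove this in Section~\ref{sec:one}.

\subsection{Lower bound for $M_j$ or $Q_j$}

\begin{lemma}\label{lem:large}
If $\nu_0$ is a sufficiently small absolute constant, $\rho'$ is close, and
$\rho_c=\frac12+ix_j$ is a zero of $\zeta$ nearest to $\rho'$, then $j$ is not
regular.
\end{lemma}

\begin{proof}
Note that the nearest zero does have its ordinate in $[-T,T]$, by~(a). If
$|\gamma|>T$, then $|\rho'-\rho|\ge|\gamma|/2$ and
\[
\frac1{\rho'-\rho}+\frac1{\rho'-\bar\rho}
=\frac{2\rho'-1}{(\rho'-\rho)(\rho'-\bar\rho)}\ll\frac T{\gamma^2}.
\]
Removing these terms from \eqref{eqn:critical} by means of (a), we find
\begin{align}
\Bigl|\sum_{|\gamma|\le T}\frac1{\rho'-\rho}\Bigr|&\le AL\le\frac V4,
\label{eqn:first}\\
\sum_{|\gamma|\le T}\frac1{|\rho'-\rho|^2}
&\ge\Bigl(\frac12+o(1)\Bigr)\frac{L^2}{\nu}\ge9V^2.
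\label{eqn:second}
\end{align}
Here $A$ is absolute, and we have chosen $\nu_0\le(24A)^{-2}$.

Suppose that $j$ is isolated and $Q_j\le V^2$. We must show that $|M_j|>V$.
Put $d=|\rho'-\rho_c|$. Since $\rho_c$ is nearest to $\rho'$, every zero $\rho$
satisfies $|\rho_c-\rho|\le2|\rho'-\rho|$. Thus \eqref{eqn:second} gives
$9V^2\le d^{-2}+4Q_j$, so $1/d\ge\sqrt5\,V$. Also, for $\rho\ne\rho_c$,
\[
\Bigl|\frac1{\rho'-\rho}-\frac1{\rho_c-\rho}\Bigr|
=\frac{d}{|\rho'-\rho|\,|\rho_c-\rho|}\le\frac{2d}{|\rho_c-\rho|^2}.
\]
Separating the term $\rho_c$ in \eqref{eqn:first}, we conclude that
\[
|M_j|\ge\frac1d-2dQ_j-\frac V4
\ge\Bigl(\sqrt5-\frac2{\sqrt5}-\frac14\Bigr)V>V. \qedhere
\]
\end{proof}

\subsection{Counting the close zeros}

By Lemma~\ref{lem:one}, a zero of $\zeta$ is nearest to at most two close
zeros, one above it and one below. By Lemma~\ref{lem:large} and
Proposition~\ref{prop:points}, there are therefore at most
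$8b+18Ne^{-hV/2}$ close zeros. Now \eqref{eqn:bN} and \eqref{eqn:reduction}
give
\[
D(T/2,\nu)\le36\,G(T,\epsilon)
+\frac{18}{\pi}\,e^{-\epsilon/(12\sqrt\nu)}\,TL+O(T).
\]
Since $18/\pi<6$, this proves \eqref{eqn:main}.

Finally, assume the hypotheses of Theorem~\ref{thm:FK} and let $\epsilon>0$.
Because $\sqrt\nu\,C(\nu)\to0$, we can fix $\nu\le\nu_0$ with
$6e^{-\epsilon/(12\sqrt\nu)}\le\frac16e^{-C(\nu)}$. For large $T$,
\eqref{eqn:hyp} gives $D(T/2,\nu)\ge\frac13e^{-C(\nu)}TL$. Hence
\eqref{eqn:main} yields
\[
G(T,\epsilon)\ge\frac1{216}\,e^{-C(\nu)}\,T\log T,
\]
which proves \eqref{eqn:positive}. \qed

\section{Proofs of the auxiliary results}

\subsection{Proof of Proposition~\ref{prop:points}}\label{sec:points}

Replacing $x_j$ by $x_j/h$ and $V$ by $hV$, we may assume $h=1$. We may also
assume $V>3$, since otherwise the bound exceeds $N$. Let $I$ be the set of
isolated indices. For $j\in I$ write $M_j=H_j+\phi(x_j)$, where
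\[
H_j=\sum_{k\in I,\ k\ne j}\frac1{x_j-x_k},
\qquad
\phi(x)=\sum_{k\notin I}\frac1{x-x_k}.
\]
An isolated index which is not regular falls into one of three cases.

\medskip\noindent\textbf{Case 1.} $Q_j>9$.
For every $k$, isolated or not, the points $x_j$ with $j\in I\setminus\{k\}$
are at distance at least $1$ from $x_k$ and from each other. So
\begin{equation}\label{eqn:squares}
\sum_{j\in I,\ j\ne k}\frac1{(x_j-x_k)^2}\le2\sum_{m\ge1}\frac1{m^2}<4 .
\end{equation}
Thus the isolated points contribute less than $4$ to each $Q_j$, while the
other points contribute at most $4b$ to $\sum_{j\in I}Q_j$. Hence Case~1 holds
for at most $b$ indices.

\medskip\noindent\textbf{Case 2.} $|H_j|>V-1$.
For $a=\pm\frac12$ we have the partial fraction expansion
\[
\prod_{k\in I}\Bigl(1+\frac a{x-x_k}\Bigr)
=1+\sum_{j\in I}\frac{aP_j}{x-x_j},
\qquad
P_j=\prod_{k\in I,\ k\ne j}\Bigl(1+\frac a{x_j-x_k}\Bigr).
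\]
Comparing the coefficients of $1/x$ at infinity gives
$\sum_{j\in I}P_j=|I|$, which is \eqref{eqn:identity}. Since
$1+u\ge e^{u-u^2}$ for $|u|\le\frac12$, \eqref{eqn:squares} shows that
$P_j\ge e^{aH_j-1}$. Using both signs of $a$, we obtain
\[
\sum_{j\in I}e^{|H_j|/2}\le2eN .
\]
Hence Case~2 holds for at most $2e^{3/2}Ne^{-V/2}\le9Ne^{-V/2}$ indices.

\medskip\noindent\textbf{Case 3.} $|\phi(x_j)|>1$.
We may assume $b>0$. Let $u_1<\dots<u_r$ be the distinct poles of $\phi$. The
function $\phi$ is negative to the left of $u_1$, decreases from $+\infty$ to
$-\infty$ between consecutive poles, and decreases from $+\infty$ to $0$ to the
right of $u_r$. So the set where $\phi>1$ is a disjoint union of $r$ intervals
$(u_l,v_l)$ with $\phi(v_l)=1$, and
\[
1-\phi(x)=\prod_{l=1}^r\frac{x-v_l}{x-u_l}.
\]
Comparing the coefficients of $1/x$ again gives Boole's identity
$\sum_l(v_l-u_l)=b$.

If $j\in I$ and $\phi(x_j)>1$, then $\phi>1$ throughout $(x_j-1,x_j]$, since
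that interval contains no pole. These unit intervals are disjoint, so there
are at most $b$ of them. Replacing every $x_k$ by $-x_k$ gives the same bound
for $\phi(x_j)<-1$. Hence Case~3 holds for at most $2b$ indices.

\medskip
Adding the $b$ indices which are not isolated, we get the total
$4b+9Ne^{-V/2}$. \qed

\subsection{Proof of Lemma~\ref{lem:one}}\label{sec:one}

Let $\rho'$ be close. Keeping one term of the second sum in
\eqref{eqn:critical}, we have for every $\rho$
\[
\frac{(\beta'-\frac12)^2}{|\rho'-\rho|^2}
\le(\beta'-\tfrac12)\log\gamma'\le\frac14 .
\]
So $\gamma'\ne\gamma$, and the direction of $\rho'-\rho$ is within $\pi/6$ of
$i$ or of $-i$, according as $\gamma'>\gamma$ or $\gamma'<\gamma$.

Suppose that close zeros $\rho_1'$ and $\rho_2'$ lie between the same
consecutive ordinates. Subtracting the first equations in
\eqref{eqn:critical} for these two zeros gives
\begin{equation}\label{eqn:difference}
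\sum_\rho\frac{-1}{(\rho_1'-\rho)(\rho_2'-\rho)}
=\frac{g(\rho_1')-g(\rho_2')}{\rho_1'-\rho_2'}\ll\frac LT .
\end{equation}
If $\rho_1'=\rho_2'$ is a multiple zero of $\zeta'$, differentiating
\eqref{eqn:hadamard} gives the same estimate, with $g'(\rho_1')$ in the middle.
Each $\rho$ lies below both zeros or above both, so every term of the sum has
argument in $[-\pi/3,\pi/3]$, and its real part is at least half its modulus.
By~(a), the term from an endpoint of the gap has modulus $\gg1$. This
contradicts \eqref{eqn:difference} for large $T$. \qed

\begin{remark}\label{rem:circle}
This remark is not needed for the theorems. Let $p$ be a polynomial of large
degree $n$ with all its zeros on the unit circle. Then $p(e^{1/2-s})$ has its
zeros on the critical line, and by the partial fraction expansion of
$1/(e^w-1)$ it satisfies \eqref{eqn:hadamard} with $g=n/2$. Replace $L$ and
$\log\gamma'$ by $n$, consider $-\pi<\gamma'\le\pi$, and let the $x_j$ be the
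$3n$ ordinates in $(-3\pi,3\pi]$. The omitted zeros, summed symmetrically,
contribute $O(n)$ to \eqref{eqn:first} and \eqref{eqn:second}, and the middle
of \eqref{eqn:difference} vanishes. The proof therefore shows that $p'$ has
\[
O\bigl(G+ne^{-\epsilon/(12\sqrt\nu)}\bigr)
\]
zeros with $e^{-\nu/n}\le|z|\le1$, where $G$ is the number of angular gaps
smaller than $\epsilon/n$ between consecutive zeros of $p$.

For zeros equally spaced on a quarter circle we may take $\epsilon=1$ and
$G=0$, so the proportion of such critical points is
$O(e^{-1/(12\sqrt\nu)})$. The lower bound $\gg\nu^2$ for this example, which
is inferred from plots in \cite[\S1.1]{FK} and suggests that a special
property of $\zeta$ is needed, thus does not persist as $\nu\to0$. For other
work on the critical points of such polynomials, see~\cite{Due,GG}.
\end{remark}

\end{document}
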